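\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cub}{\mathcal S}
\title{Higher Schwarzians as double residues}
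\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A monic differential operator over an associative differential algebra
has higher Schwarzians, which transform by conjugation under changes of
frame and as differentials under changes of parameter. We give a short
proof of this theorem of Jafari, including the free generation of the
gauge covariants and the exact normalization. The proof rests on a closed
formula. Each scalar higher Schwarzian is the double residue of a product
of four kernels, and its parameter law follows by adding their weights.
The same count works for noncommuting coefficients.

We also give brief proofs of the two accompanying geometric theorems,
on extensions of acyclic line bundles and on cyclicity divisors.
\end{abstract}

\section{Introduction}

Take two solutions $\psi_1,\psi_2$ of the scalar equation
$\psi''+3P\psi=0$, with $\psi_1\psi_2'-\psi_1'\psi_2=1$. The ratio
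$\xi=\psi_2/\psi_1$ satisfies
\[
 \Sch(\xi)=\frac{\xi'''}{\xi'}-\frac32\Bigl(\frac{\xi''}{\xi'}\Bigr)^2=6P.
\]
It is determined only up to a M\"obius transformation, so anything built
from it must be checked for independence of that choice. The two-point
function
\[
 \Psi(x,y)=\psi_1(x)\psi_2(y)-\psi_2(x)\psi_1(y)
          =\frac{\xi(y)-\xi(x)}{\sqrt{\xi'(x)\xi'(y)}}
\]
involves no choice. It is the solution in $y$ that vanishes at $x$ with
derivative one, and this description makes sense for $P$ in any
associative algebra. We use $\Psi$ to write down the higher Schwarzians
of \cite{Jafari} directly.

\subsection{From two-point functions to universal invariants}

Let $A$ be a unital associative $\Q$-algebra with a derivation $\delta$,
and let $Da=aD+\delta(a)$. Fix $N\ge2$. A monic operator of order $N$
has unique expansions
\begin{equation}\label{eq:L}
 L=\sum_{k=0}^N\binom Nk a_kD^{N-k}
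  =\sum_{k=0}^N\binom Nk I_k\nabla^{N-k},\qquad \nabla=D+a_1,
\end{equation}
because $\nabla^j=D^j+ja_1D^{j-1}+\cdots$. Here $a_0=I_0=1$ and $I_1=0$.
Put
\[
 \Delta C=[\nabla,C]=\delta(C)+[a_1,C],\qquad
 I_{k,r}=\Delta^rI_k\quad(2\le k\le N,\ r\ge0).
\]
These expressions lie in the free algebra
$\mathcal U_N=\Q\langle a_{k,r}\mid 1\le k\le N,\ r\ge0\rangle$, whose
elements are evaluated on $L$ by $a_{k,r}\mapsto\delta^r(a_k)$.
An element $C\in\mathcal U_N$ is a \emph{gauge covariant} if
$C(g^{-1}Lg)=g^{-1}C(L)g$ for all $A$, $L$, and units $g\in A$.

A \emph{change of parameter} is a homomorphism $\phi:A\to B$ to an
algebra with derivation $\widetilde\delta$, together with a central unit
$\ell\in B$ such that $\widetilde\delta\phi=\ell\,\phi\delta$. The model
is $\phi(a)=a\circ\lambda$ and $\ell=\lambda'$. We say that $C$ has
\emph{weight $m$} if, for every such change,
\begin{equation}\label{eq:weight}
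 C(L^\lambda)=\ell^m\phi(C(L)),\qquad\text{where}\quad
 L^\lambda=\ell^N\sum_{k=0}^N\binom Nk\phi(a_k)(\ell^{-1}\widetilde D)^{N-k}.
\end{equation}

Two further notions fix the normalization. Let $u_{k,r}$ be commuting
variables of degree $k+r$, standing for the $I_{k,r}$. Wilczy\'nski's
linear expression is
\begin{equation}\label{eq:E}
 E_m=\sum_{r=0}^{m-2}(-1)^r
      \frac{\binom mr\binom{m-1}r}{\binom{2m-2}r}\,u_{m-r,r}.
\end{equation}
The linear map $\Sym$ sends a commutative monomial to the average of
all orderings of its factors.

\begin{maintheorem}[{Universal invariants \cite[Theorem~1]{Jafari}}]
\label{thm:main}\leavevmode
\begin{enumerate}
\item The gauge covariants form the free associative algebra on the
$I_{k,r}$.
\item Let $3\le m\le N$. Exactly one polynomial $\omega_m\in\Q[u_{k,r}]$
has weight $m$ over commutative algebras and agrees with $E_m$ when all
$u_{2,r}$ vanish. It is homogeneous of degree $m$, and
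$\omega_m-u_{m,0}$ involves only variables with $k<m$.
\item The higher Schwarzian $W_m=(\Sym\omega_m)(I_{k,r})$ is a gauge
covariant of weight $m$ over all associative differential $\Q$-algebras.
\end{enumerate}
\end{maintheorem}

The proof exhibits $\omega_m$. Put $I_k(x)=\sum_ru_{k,r}x^r/r!$, form
$\Psi$ from $P=I_2/(N+1)$, and let
$K(x,y)=\sum_{k=0}^NI_k(x)(y-x)^{k-N-1}/k!$. Then
\begin{equation}\label{eq:formula}
 \boxed{\ \omega_m=\gamma_m\Res
   \frac{K(x,y)\,\Psi(x,y)^{N+m-1}}{\Psi(0,x)^m\,\Psi(0,y)^m},
   \qquad \gamma_m=\frac{(-1)^{m-1}m!}{\binom{2m-2}{m-1}},\ }
\end{equation}
where $\Res$ is the coefficient of $x^{-1}y^{-1}$. In each argument $K$
has weight $(N+1)/2$ and $\Psi$ has weight $-1/2$. The quotient
therefore has weight one in $x$, weight one in $y$, and weight $m$ at
the base point. So its double residue is an $m$-differential.

The proof in \cite{Jafari} obtains the parameter action from Bell
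polynomials and a normal-ordering recurrence. It then computes the
infinitesimal M\"obius action on jets, solves a recurrence for $E_m$,
integrates to the group, and compares two projective parameters. Here
those steps are replaced by substitution in a residue, used twice, and
the coefficients of $E_m$ come from the binomial theorem.

The scalar invariants go back to Wilczy\'nski \cite{Wilczynski}. They
are the primary currents of Di Francesco, Itzykson and Zuber \cite{DIZ};
see also \cite{BD}. The description of operators by kernels is due to
Grothendieck and Sato. Ben-Zvi and Biswas \cite[\S\S2.2, 2.6]{BBopers}
explain it, and they shift the weight of such a kernel using the kernels
of its projective structure, which are the powers of $\Psi$. For $P=0$,
\eqref{eq:formula} is a double contour integral of the kind used by
Kobayashi and Pevzner \cite{KP1,KP2} for the M\"obius covariance of
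Rankin--Cohen brackets. The step taken here is to replace every
difference in that integral by $\Psi$, which gives covariance under all
parameter changes. Two ideas are retained from earlier proofs: removing
$a_1$ by a formal gauge \cite{Jafari}, and lifting scalar currents by
symmetrization \cite{Bilal,Jafari}.

\subsection{From the invariants to extensions and period equations}

The paper \cite{Jafari} has two further principal theorems. The first
concerns a compact curve $X$ of genus at least two. An \emph{acyclic}
bundle $E$ on $X$, one with $H^0=H^1=0$, carries a canonical cubic
differential $\cub_E$ with values in $\End(E)$. The cubic and its
self-bracket are defined in Section~\ref{sec:extensions}.

\begin{maintheorem}[{Marked extensions \cite[Theorem~2]{Jafari}}]
\label{thm:extensions}
Suppose that $M_1,M_2$ are acyclic line bundles and
$\cub_{M_1}\ne\cub_{M_2}$. Sending an extension
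$0\to M_1\to E\to M_2\to0$ to the self-bracket of $\cub_E$ defines a
linear injection
\[
 H^1(X,M_1\otimes M_2^{-1})\longrightarrow
 H^0(X,M_1\otimes M_2^{-1}\otimes K_X^7).
\]
In particular, the bracket determines the class, and it is zero exactly
for the split extension.
\end{maintheorem}

We prove injectivity by showing that a spectral projector is horizontal.
This avoids the integration of polar parts used in \cite{Jafari}.

The second theorem concerns a rank-four flat symplectic bundle with a
Lagrangian subbundle $\mathcal E$. On the transverse locus its matrix
Schwarzian gives scalar differentials $q\,dt^4$ and $c\,dt^{10}$, defined
in Section~\ref{sec:cyclicity}.

\begin{maintheorem}[{Cyclicity divisors \cite[Theorem~3]{Jafari}}]
\label{thm:cyclicity}
On the transverse locus, the line $\det\mathcal E$ fails to be cyclic in
the primitive exterior square precisely at the zeros of $c$. If
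$c\not\equiv0$, the divisor of $c\,dt^{10}$ is twice its cyclicity
divisor. If $q\not\equiv0$, twice the divisor of $q\,dt^4$ is the
pushforward of the cyclicity divisor of the tautological null line.
\end{maintheorem}

Here the method is that of \cite{Jafari}. We shorten the calculation by
using one null frame for both assertions.

\subsection*{Reading guide and conventions}

Sections~\ref{sec:gauge}--\ref{sec:residue} contain the whole proof of
Theorem~\ref{thm:main} and use no outside results.
Sections~\ref{sec:extensions} and~\ref{sec:cyclicity} are independent of
each other. Appendix~\ref{app:low} evaluates \eqref{eq:formula} in low
weights and is not needed for the proofs. Power series variables are
central, $B[[x]]$ carries the derivation $d/dx$, and $|_0$ denotes
evaluation at $x=0$.

\section{Gauge covariants and generation}\label{sec:gauge}

Over a power series ring the first coefficient can always be removed.
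For an operator $L$ over $B[[x]]$, solve $g'=-a_1g$ with $g(0)=1$ term by
term, and put $L^\circ=g^{-1}Lg$. Since $g^{-1}\nabla g=D$, the first
coefficient of $L^\circ$ is zero. Since $g(0)=1$,
\begin{equation}\label{eq:slice}
 C(L^\circ)|_0=C(L)|_0\qquad\text{for every gauge covariant }C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
For a unit $g$, write $g^{-1}\nabla g=D+b$. Then
$g^{-1}Lg=\sum_k\binom Nk(g^{-1}I_kg)(D+b)^{N-k}$. As $I_1=0$, the first
coefficient of this operator is $b$, so this is its expansion
\eqref{eq:L}. Thus $\nabla$ and the $I_k$ are conjugated, and every
polynomial in the $I_{k,r}$ is a gauge covariant. Setting all $a_{1,r}$
to zero turns $I_{k,r}$ into $a_{k,r}$, so the $I_{k,r}$ satisfy no
relation.

Conversely, let $C$ be a gauge covariant, and let $C_0$ be the result of
setting all $a_{1,r}$ to zero in $C$. Take the operator $L$ over
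$\mathcal U_N[[x]]$ with coefficients $\sum_ra_{k,r}x^r/r!$, so that
$F(L)|_0=F$ for every $F\in\mathcal U_N$. The first coefficient of
$L^\circ$ vanishes, so $C(L^\circ)=C_0(I_{k,r}(L^\circ))$. Evaluating at
zero and using \eqref{eq:slice} gives $C=C_0(I_{k,r})$.
\end{proof}

\section{Kernels and changes of parameter}\label{sec:kernels}

We first reduce the weight law to substitution in power series. We then
find how $K$ and $\Psi$ behave under a substitution.

\subsection{Reduction to power series}

Let $C$ be a gauge covariant. By the chain rule, both sides of
\eqref{eq:weight} are fixed polynomials in the elements
$\phi(\delta^ra_k)$, $\widetilde\delta^r\ell$ and $\ell^{-1}$ of $B$.
The last two kinds are central, since derivations preserve the center.
Adjoin to $B$ a central square root of $\ell$. This extension is free of
rank two, so no identity is lost. Call it $B$ again, and let $Z$ be its
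center.

Now realize those elements as the derivatives $a_k^{(r)}(0)$ and
$\lambda^{(r+1)}(0)$ of series $a_k\in B[[x]]$ and $\lambda\in xZ[[x]]$.
It suffices to prove \eqref{eq:weight} at $x=0$ for the substitution
$f\mapsto f\circ\lambda$. Pullback carries conjugation by $g$ to
conjugation by $g\circ\lambda$, and these gauges have the same value at
zero. We may therefore replace $L$ by $L^\circ$. Finally, a central
gauge does not change $C$, so we may replace $L^\lambda$ by its conjugate
$\lambda^*L=(\lambda')^{(1-N)/2}L^\lambda(\lambda')^{(N-1)/2}$.
Equivalently,
\begin{equation}\label{eq:pullback}
 (\lambda^*L)\bigl((\lambda')^{(1-N)/2}f\circ\lambda\bigr)
   =(\lambda')^{(N+1)/2}(Lf)\circ\lambda.
\end{equation}
Thus a gauge covariant $C$ has weight $m$ if and only if
\begin{equation}\label{eq:test}
 C(\lambda^*L)|_0=\lambda'(0)^m\,C(L)|_0
 \qquad\text{for all such $B,\lambda$ and all $L$ over $B[[x]]$ with }a_1=0.
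\end{equation}

\subsection{The kernel of the operator}

Write $F\circ\lambda$ for $F(\lambda(x),\lambda(y))$, and put
$J=\sqrt{\lambda'(x)}\sqrt{\lambda'(y)}$. Taylor expansion gives
\begin{equation}\label{eq:R}
 R:=\frac{(y-x)\,J}{\lambda(y)-\lambda(x)}
   =1+\frac{\Sch(\lambda)(x)}{12}(y-x)^2+O\bigl((y-x)^3\bigr).
\end{equation}
We use the substitution rule for formal residues:
\begin{equation}\label{eq:substitution}
 \res\bigl((f\circ\mu)\,\mu'\bigr)=\res f.
\end{equation}
Here $f$ is a Laurent series over a $\Q$-algebra, and $\mu$ is a central
power series with $\mu(0)=0$ and $\mu'(0)$ invertible. The rule holds
because $\mu'/\mu$ has residue one and $\mu^j\mu'$ is a derivative for
$j\ne-1$.

For an operator $L$ over $B[[x]]$, define
\[
 H_L(x,y)=\sum_{k=0}^Na_k(x)\frac{(y-x)^k}{k!},\qquad
 K_L=\frac{H_L}{(y-x)^{N+1}}.
\]

\begin{lemma}[The operator kernel]\label{lem:K}
One has $K_{\lambda^*L}-J^{N+1}\,K_L\circ\lambda\in B[[x,y]]$.
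Equivalently, $H_{\lambda^*L}\equiv R^{N+1}\,H_L\circ\lambda$ modulo
$(y-x)^{N+1}$.
\end{lemma}

\begin{proof}
Leibniz's rule gives
\[
 (Lf)(x)=\partial_y^N\bigl(H_L(x,y)f(y)\bigr)\big|_{y=x}
        =N!\,\res_{y=x}K_L(x,y)f(y),
\]
where the residue is taken in $h=y-x$ over $B[[x]]$. Replace $x$ by
$\lambda(x)$ and apply \eqref{eq:substitution} with
$\mu(h)=\lambda(x+h)-\lambda(x)$:
\[
 (Lf)(\lambda(x))
   =N!\,\res_{y=x}(K_L\circ\lambda)\,f(\lambda(y))\,\lambda'(y).
\]
Multiply by $\lambda'(x)^{(N+1)/2}$ and compare with
\eqref{eq:pullback}. The kernel $J^{N+1}K_L\circ\lambda$ therefore
represents $\lambda^*L$, as does $K_{\lambda^*L}$. The action on
$1,x,\ldots,x^N$ determines the coefficients of an operator, and hence
the polar part of its kernel.
\end{proof}

For the rest of the proof of Theorem~\ref{thm:main}, assume $a_1=0$.
Then $a_k=I_k$ and $\Delta=d/dx$. Put $P_L=I_2/(N+1)$.

\begin{corollary}\label{cor:laws}
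The operator $\lambda^*L$ also has first coefficient zero, and
\begin{equation}\label{eq:P}
 P_{\lambda^*L}=(\lambda')^2\,P_L\circ\lambda+\tfrac16\Sch(\lambda).
\end{equation}
The values $I_{k,r}(\lambda^*L)|_0$ are affine functions of the values
$I_{j,s}(L)|_0$, with coefficients in $Z$ that depend only on $\lambda$
and $N$.
\end{corollary}

\begin{proof}
The $k$th coefficient of $\lambda^*L$ is
$\partial_y^k(R^{N+1}H_L\circ\lambda)|_{y=x}$. For $k=1,2$ use
\eqref{eq:R}. For every $k$ this expression is linear in $H_L$, whose
Taylor coefficients are affine in the $I_{j,s}(L)|_0$.
\end{proof}

\subsection{The kernel of the second-order equation}

Let $\Psi_L\in B[[x,y]]$ be the solution of
\begin{equation}\label{eq:Psi}
 \partial_y^2\Psi_L+3P_L(y)\Psi_L=0,\qquad
 \Psi_L=(y-x)+O\bigl((y-x)^2\bigr).
\end{equation}
It exists and is unique, by recursion in powers of $y-x$.

\begin{lemma}[The second-order kernel]\label{lem:Psi}
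One has $\Psi_{\lambda^*L}=J^{-1}\,\Psi_L\circ\lambda$.
\end{lemma}

\begin{proof}
The second-order operator $T=D^2+3P_L$ has $P_T=P_L$. The law
\eqref{eq:P} is the same in every order, so
$\lambda^*T=D^2+3P_{\lambda^*L}$. By \eqref{eq:pullback} with $N=2$, this
operator annihilates $J^{-1}\Psi_L\circ\lambda$ as a function of $y$.
That series is $(y-x)+O((y-x)^2)$, so uniqueness applies.
\end{proof}

\section{The double residue and higher Schwarzians}\label{sec:residue}

The two kernel laws produce a covariant of each weight. It then remains
to identify its scalar specialization and to symmetrize.

\subsection{The ordered residue}

Fix $3\le m\le N$. Write $\Psi_L=(y-x)G$, where $G\in B[[x,y]]$ has
constant term one. With the factors in the order shown, put
\begin{equation}\label{eq:Phi}
 \begin{aligned}
 \Phi_L&=K_L\,\Psi_L^{N+m-1}\,\Psi_L(0,x)^{-m}\,\Psi_L(0,y)^{-m}\\
  &=\frac{(y-x)^{m-2}}{x^my^m}\,H_L\,G^{N+m-1}\,G(0,x)^{-m}\,G(0,y)^{-m}.
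 \end{aligned}
\end{equation}
There is no pole on the diagonal, so the coefficient $\Res\Phi_L$ of
$x^{-1}y^{-1}$ is well defined.

Give $I_{k,r}$ degree $k+r$. The coefficient of $x^iy^j$ in $H_L$ or $G$
is a universal polynomial of degree $i+j$ in the $I_{k,r}(L)|_0$. For
$G$ this holds because \eqref{eq:Psi} is homogeneous when $x$ and $y$
have degree $-1$. Hence there is a noncommutative polynomial $V_m$ in the
$I_{k,r}$, homogeneous of degree $m$, such that
\[
 V_m(L)|_0=\gamma_m\Res\Phi_L.
\]

\begin{proposition}\label{prop:V}
The gauge covariant $V_m$ has weight $m$. It agrees with $E_m(I_{k,r})$
when all $I_{2,r}$ vanish.
\end{proposition}

\begin{proof}
\textit{1. Add the weights.}
Insert Lemmas~\ref{lem:K} and~\ref{lem:Psi} into $\Phi_{\lambda^*L}$.
The regular term in Lemma~\ref{lem:K} contributes only monomials
$x^iy^j$ with $i+j\ge(N+m-1)-2m\ge-1$, so it has no double residue. The
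remaining term is
\[
 J^{N+1}\cdot J^{-(N+m-1)}\cdot\lambda'(0)^mJ^m\cdot\Phi_L\circ\lambda
   =\lambda'(0)^m\,(\Phi_L\circ\lambda)\,\lambda'(x)\lambda'(y).
\]
By \eqref{eq:substitution} in each variable, its double residue is
$\lambda'(0)^m\Res\Phi_L$. This is \eqref{eq:test}.

\textit{2. Set $P_L=0$.}
Then $G=1$. The term $I_{k,r}\,x^r(y-x)^k/(k!\,r!)$ of $H_L$ contributes
only when $k+r=m$, and the term $1$ does not contribute. The binomial
theorem gives the coefficient of $I_{m-r,r}$ as
\[
 \gamma_m\frac{(-1)^{m-1-r}}{(m-r)!\,r!}\binom{2m-2-r}{m-1}
   =(-1)^r\frac{\binom mr\binom{m-1}r}{\binom{2m-2}r}.\qedhere
\]
\end{proof}

\subsection{Normalization and symmetrization}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\omega_m$ be the commutative image of $V_m$; this is
\eqref{eq:formula}. Proposition~\ref{prop:V} gives its weight and its
restriction. The only monomial of degree $m$ containing a variable with
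$k\ge m$ is $u_{m,0}$, and its coefficient is one, as in $E_m$.

For uniqueness, let $\omega$ have weight $m$ and vanish when all
$u_{2,r}$ vanish. Take the generic operator $L$ over $\Q[u_{k,r}][[x]]$,
with $a_1=0$ and $a_k=\sum_ru_{k,r}x^r/r!$. By \eqref{eq:P}, the
condition $P_{\lambda^*L}=0$ reads
\[
 \lambda'''=\frac{3(\lambda'')^2}{2\lambda'}-6(\lambda')^3\,P_L\circ\lambda.
\]
This has a solution $\lambda=x+O(x^3)$, found term by term. Hence
$\omega=\omega(L)|_0=\omega(\lambda^*L)|_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Gauge covariance follows from (i), so we check \eqref{eq:test}. Extend
$\Sym$ linearly over $Z$. The identity $\Sym(v^d)=(\Sym v)^d$ holds for
linear forms $v$, and then for affine forms by the binomial theorem.
Such powers span $Z[u_{k,r}]$ by polarization. Therefore $\Sym$ commutes
with every affine substitution over $Z$.

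Let $\alpha$ be the affine substitution of Corollary~\ref{cor:laws}.
Part (ii), applied to the generic operator over $Z[u_{k,r}][[x]]$, gives
$\omega_m\circ\alpha=\lambda'(0)^m\omega_m$. Thus
$(\Sym\omega_m)\circ\alpha=\lambda'(0)^m\Sym\omega_m$. Evaluating at the
elements $I_{k,r}(L)|_0$ of $B$ gives \eqref{eq:test} for $W_m$.
\end{proof}

\begin{remark}[The role of symmetrization]
The ordered residue $V_m$ already has both transformation laws and is
$I_m$ plus a correction in lower coefficients. Symmetrization serves only
to select the representative of \cite{Jafari}. The two differ for
$m\ge5$; see Appendix~\ref{app:low}.
\end{remark}

\section{Marked extensions and a horizontal projector}
\label{sec:extensions}

We first construct the cubic and its bracket, following
\cite{BBszego,Jafari}. The proof then uses only their naturality.

Let $E_1,E_2$ be acyclic. By the K\"unneth formula,
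$E_2\boxtimes(E_1^*\otimes K_X)$ has no cohomology. Taking the residue
therefore identifies its sections with at most a simple diagonal pole
with the maps $E_1\to E_2$. The Szeg\H{o} kernel $s_E$ corresponds to
$\Id_E$. For $u:E_1\to E_2$ one has $us_{E_1}=s_{E_2}u$, since both sides
have residue $u$.

Choose a square root $\vartheta$ of $K_X$. In a frame of
$E\otimes\vartheta^{-1}$, write
\[
 s_E=H(x,y)\frac{\sqrt{dx}\sqrt{dy}}{y-x},\qquad H(x,x)=\Id.
\]
A change of frame replaces $H$ by $g(x)^{-1}Hg(y)$, and a change of
coordinate replaces it by $R\,H\circ\lambda$. By \eqref{eq:R},
$d+\partial_yH|_{y=x}\,dx$ is a holomorphic connection. In a horizontal
frame, $H=\Id+\sum_{j\ge2}B_j(x)(y-x)^j$. Put
\[
 F=6B_3-3B_2'=3\lim_{y\to x}\frac{H(x,y)-H(y,x)}{(y-x)^3}.
\]
As $R$ is symmetric, the \emph{cubic} $\cub_E=F\,dx^3$ is independent of
the coordinate. So is its \emph{self-bracket} $6[F,F']\,dx^7$, because
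the extra term in the law of $F'$ is a scalar multiple of $F$. Another
choice of $\vartheta$ changes transition functions by signs and affects
neither.

In horizontal frames, the linear term of
$u(x)H_{E_1}=H_{E_2}u(y)$ shows that $u$ is constant. Thus maps of
acyclic bundles intertwine their cubics and their brackets.

\begin{proof}[Proof of Theorem~\ref{thm:extensions}]
\textit{1. Linearity.}
Put $T=M_1\otimes M_2^{-1}$ and let $Y$ be a finite-dimensional vector
space. An extension $E$ of $M_2$ by $M_1\otimes Y$ is acyclic. Brackets
vanish on line bundles, so by naturality the bracket of $E$ kills the
subbundle and takes values in it. It is thus an element
$c_E\in H^0(X,T\otimes K_X^7)\otimes Y$. Take $Y=H^1(X,T)^*$ and let $E$
have the tautological class. The extension with class $\eta\in H^1(X,T)$
is the pushout of $E$ along $\eta:Y\to\C$. By naturality its bracket is
$(1\otimes\eta)c_E$, which is linear in $\eta$.

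\textit{2. Injectivity.}
Let $E$ be an extension of $M_2$ by $M_1$ with zero bracket. The
meromorphic endomorphism
\[
 \Pi=\frac{\cub_E-\cub_{M_1}\Id}{\cub_{M_2}-\cub_{M_1}}
\]
kills $M_1$ and induces the identity on $M_2$, so $\Pi^2=\Pi$. In a
horizontal frame $F=a\Id+b\Pi$, with scalars $a$ and $b\not\equiv0$.
Hence $0=[F,F']=b^2[\Pi,\Pi']$. Differentiating $\Pi^2=\Pi$ gives
$\Pi'=\Pi\Pi'+\Pi'\Pi$ and $\Pi\Pi'\Pi=0$, so
$\Pi'=[\Pi,[\Pi,\Pi']]=0$. Thus $\Pi$ is constant in every horizontal
frame. It has no poles, and it splits the extension.
\end{proof}

\section{Cyclicity divisors in a null frame}\label{sec:cyclicity}

Let $(\mathcal H,Q)$ be a flat symplectic bundle of rank four on a
connected curve with parameter $t$, and let $\mathcal E$ be a Lagrangian
subbundle. Primes denote covariant derivatives. On the
\emph{transverse locus}, a frame $e=(e_1,e_2)^{\mathsf t}$ of
$\mathcal E$ and its derivative together form a frame of $\mathcal H$.
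Hence $e''+2a_1e'+a_2e=0$ for unique matrices $a_1,a_2$. Let $S$ be the
trace-free part of $I_2$, and put
\[
 q=\tr(S^2),\qquad c=\tr\bigl([S,\Delta S]^2\bigr).
\]
The Schwarzian term in \eqref{eq:P} is scalar. So $S$ has weight two,
$[S,\Delta S]$ has weight five, and $q\,dt^4$ and $c\,dt^{10}$ are
intrinsic.

For a line generated by $s$ in a flat bundle of rank $n$, the
\emph{cyclicity divisor} is the divisor of
$s\wedge s'\wedge\cdots\wedge s^{(n-1)}$. The line is \emph{cyclic} where
this product is nonzero. The line $\det\mathcal E$ lies in the
\emph{primitive exterior square}, the kernel of $Q$ on
$\Lambda^2\mathcal H$. The matrix $\kappa_{ij}=Q(e_i,e_j')$ is symmetric
because $Q(e_i,e_j)=0$, and it is invertible by transversality. Its two
null lines define an unramified double cover with a tautological line.

\begin{proof}[Proof of Theorem~\ref{thm:cyclicity}]
\textit{1. The frame.}
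Choose $e$ locally with $a_1=0$, and put $f=e'$, so that $f'=-I_2e$. The
matrix $\kappa'=(Q(f_i,f_j))$ is both symmetric and alternating, hence
zero. Differentiating $Q(f_i,f_j)=0$ shows that $I_2\kappa$ is symmetric.
After a constant change of frame,
\[
 \kappa=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 I_2=\begin{pmatrix}a&b\\d&a\end{pmatrix},\qquad
 q=2bd,\qquad c=2(bd'-b'd)^2.
\]

\textit{2. The null lines.}
They are generated by $e_1$ and $e_2$. From $e_1''=-ae_1-be_2$ we get
\[
 e_1\wedge e_1'\wedge e_1''\wedge e_1'''
   =b^2\,e_1\wedge f_1\wedge e_2\wedge f_2.
\]
The other sheet gives $d^2$ in the same way. The pushforward is the
divisor of $b^2d^2=q^2/4$.

\textit{3. The determinant line.}
The primitive square has the frame $v_0=e_1\wedge e_2$,
$v_1=f_1\wedge e_2+e_1\wedge f_2$, $v_2=f_1\wedge f_2$,
$w_1=e_1\wedge f_1$, $w_2=e_2\wedge f_2$. Its derivatives are
\[
 v_0'=v_1,\quad v_1'=2v_2-2av_0,\quad v_2'=-av_1+d\,w_1-b\,w_2,\quad
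 w_1'=-b\,v_0,\quad w_2'=d\,v_0.
\]
Thus $v_0\wedge v_0'\wedge v_0''=2\,v_0\wedge v_1\wedge v_2$. Modulo
$v_0,v_1,v_2$, the next two derivatives of $v_0$ are $2(d\,w_1-b\,w_2)$
and $2(d'w_1-b'w_2)$. The cyclic determinant is $8(bd'-b'd)$, and its
square is $32c$.
\end{proof}

\appendix
\section{The residue in low weights}\label{app:low}

We compare \eqref{eq:formula} with the table in
\cite[Appendix~A]{Jafari}. Put $h=y-x$, $\sigma=x^2+y^2$ and
$p_r=I_{2,r}/(N+1)$. Through degree four, \eqref{eq:Psi} gives
\[
 G=1-\frac{p_0}2h^2-\frac{p_1}4h^2(x+y)
     -\frac{p_2}{40}h^2(10xy+3h^2)+\frac{3p_0^2}{40}h^4+\cdots.
\]
Let $\Lambda_m(F)$ be the coefficient of $x^{m-1}y^{m-1}$ in $h^{m-2}F$.
The functional $\Lambda_3$ kills symmetric polynomials, so $G$ does not
contribute in weight three, and
\[
 W_3=I_3-\tfrac32\Delta I_2.
\]
On $h^4$, $h^2\sigma$, $\sigma^2$, $h^2xy$, $x^4+y^4$, the functional
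$\Lambda_4$ takes the values $-20$, $-8$, $-4$, $6$, $0$. The $p_2$ terms
of $G$ therefore drop out, and the $p_0^2$ terms add up to
$(N+1)(5N+7)p_0^2/2$. Since $\gamma_4=-6/5$,
\[
 W_4=I_4-2\Delta I_3+\frac65\Delta^2I_2-\frac{3(5N+7)}{5(N+1)}I_2^2.
\]
For every $m\ge5$, the word $I_{m-2}I_2$ occurs in $V_m$ through
\[
 \frac{\gamma_m\,I_{m-2}\,p_0}{2\,(m-2)!}\,
  \Lambda_m\bigl(m\,h^{m-2}\sigma-(N+m-1)h^m\bigr)
 =-\binom m2\Bigl(N+\frac{m^2-3m+3}{2m-3}\Bigr)\frac{I_{m-2}I_2}{N+1}.
\]
For $m=5$ and $m=6$ the coefficients are $-10(7N+13)/(7(N+1))$ and
$-5(3N+7)/(N+1)$. All of these agree with the table. The reversed word
$I_2I_{m-2}$ does not occur in $V_m$, because $H_L$ stands on the left in
\eqref{eq:Phi}. Hence $V_m\ne W_m$ for $m\ge5$.

\end{document}
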